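\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\black}{{\blacksquare}}

\begin{document}

\title{AN ELEMENTARY PROOF OF THE FONF--ZANCO COMPACTNESS THEOREM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fonf and Zanco proved that a bounded sequence which is almost
overcomplete in a Banach space, or almost overtotal on it, is
relatively norm-compact. We obtain both statements from one short
argument, based on a $w^*$-cluster point and a triangular system of
linear equations. It uses no renorming, no basic sequences and no
separability assumption.
\end{abstract}

\bigskip

{\it 2020 Mathematics Subject Classification}: Primary 46B20, 46B50;
Secondary 46B45

\bigskip

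{\it Key words and phrases}: overcomplete sequence, overtotal
sequence, biorthogonal system.

\section{Introduction}

A sequence in a Banach space is called {\it overcomplete} if all of
its subsequences are linearly dense. Klee \cite{K} constructed such a
sequence in every separable Banach space. Fonf and Zanco \cite{FZ}
considered a weaker property and its dual form, both recalled below,
and showed that each of them forces a bounded sequence to be
relatively norm-compact. Their proofs combine renorming theorems with
selection theorems for basic and $w^*$-basic sequences. Russo and
Somaglia \cite{RS} later shortened one of the two proofs, still
relying on the selection of basic sequences.

Our purpose is to prove both results directly (section 2). From the
general theory we need only the Banach--Alaoglu theorem and, to pass
from one result to the other, the isometric embedding of a space into
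its bidual. The triangular elimination that replaces the selection
theorems was used for coordinate functionals on subspaces of $l_p$ by
Cariello and Seoane-Sep\'ulveda \cite{CS}. Our observation is that,
inside the kernel of a $w^*$-cluster point, it applies to every
bounded sequence of functionals with no norm-convergent subsequence.
In section 3 we also shorten the proofs of the two applications to
operators given in \cite{FZ}.

\medskip

Scalars may be real or complex, and subspaces are closed. We write
$B_X$ and $S_X$ for the closed unit ball and the unit sphere of a
Banach space $X$, and $[A]$ for the closed linear span of a set $A$.
For $A\subset X^*$ we put $A^\top=\bigcap_{f\in A}\ker f$.

\medskip

The following two definitions come from \cite{FZ}.

\begin{definition}
A sequence $\{x_n\}\subset X$ is almost overcomplete if
$\dim X/[\{x_{n_k}\}]<\infty$ for every subsequence $\{x_{n_k}\}$.
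\end{definition}

\begin{definition}
A sequence $\{f_n\}\subset X^*$ is almost overtotal on $X$ if
$\dim\{f_{n_k}\}^\top<\infty$ for every subsequence $\{f_{n_k}\}$.
\end{definition}

Both properties are inherited by subsequences, and neither is affected
when the terms are multiplied by non-zero scalars.

\section{Main results}

\begin{theorem}\label{aoc}
If $\{x_n\}$ is a bounded almost overcomplete sequence in a Banach
space $X$, then $\{x_n\}$ is relatively norm-compact.
\end{theorem}

\noindent{\bf Proof.} This is a special case of Theorem \ref{aot}
below. Regard $X$ as a closed subspace of $X^{**}$. The annihilator in
$X^*$ of a subsequence $\{x_{n_k}\}$ is the dual of $X/[\{x_{n_k}\}]$,
so it is finite-dimensional. Thus $\{x_n\}$ is almost overtotal on
$X^*$. By Theorem \ref{aot} it is relatively norm-compact in $X^{**}$,
hence in $X$. \ $\black$

\bigskip

\noindent{\bf Remark.} \ This is Theorem 2.1 of \cite{FZ}; the case of
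overcomplete sequences in reflexive spaces goes back to \cite{CFP}.
The shortest earlier proof we know is that of Corollary 5.5 in
\cite{RS}. It rests on three results: the Kadets--Pe\l czy\'nski
criterion for the existence of basic subsequences, the
Eberlein--\v{S}mulyan theorem and the Bessaga--Pe\l czy\'nski
selection principle.

\begin{theorem}\label{aot}
If $X$ is a Banach space and $\{f_n\}_{n=1}^\infty\subset X^*$ is
bounded and almost overtotal on $X$, then $\{f_n\}$ is relatively
norm-compact.
\end{theorem}

\noindent{\bf Proof.} The assumptions pass to subsequences, so it is
enough to find one norm-convergent subsequence. By the Banach--Alaoglu
theorem $\{f_n\}$ has a $w^*$-cluster point $f_0$: every
$w^*$-neighbourhood of $f_0$ contains $f_n$ for infinitely many $n$.
Put
$$Y_m=\{f_0,f_1,\dots,f_m\}^\top,\qquad m=0,1,2,\dots$$
We distinguish two cases.

\medskip

1) {\it $\liminf_n\|f_n|_{Y_m}\|=0$ for some $m$.} Since $Y_m$ is
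closed and has finite codimension, $X$ is a topological direct sum
$Y_m\oplus F$ with $\dim F<\infty$. Along a subsequence,
$f_n|_{Y_m}\to0$ in norm. Along a further subsequence, the bounded
sequence $\{f_n|_F\}$ converges too. This last subsequence of
$\{f_n\}$ converges in norm, as required.

\medskip

2) {\it $\liminf_n\|f_n|_{Y_m}\|>0$ for every $m$.} We show that this
is impossible. Choose inductively integers $0=n_0<n_1<n_2<\dots$ and
vectors $x_k\in B_X\cap Y_{n_{k-1}}$ such that, with $g_k=f_{n_k}$,
\begin{equation}\label{dom}
\sum_{j<k}|g_k(x_j)|<2^{-k}|g_k(x_k)|,\qquad k=1,2,\dots
\end{equation}
To carry out step $k$, take $c>0$ such that
$\|f_n|_{Y_{n_{k-1}}}\|>c$ for all large $n$. The cluster point $f_0$
vanishes at $x_1,\dots,x_{k-1}$, so $\sum_{j<k}|f_n(x_j)|<2^{-k}c$ for
infinitely many $n$. Take $n_k>n_{k-1}$ satisfying both inequalities,
and then $x_k\in B_X\cap Y_{n_{k-1}}$ with $|f_{n_k}(x_k)|>c$.

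By construction $g_k(x_k)\neq0$, while $g_k(x_j)=0$ for $j>k$. Now fix
$i\geq1$, and define $a_k=0$ for $k<i$, $a_i=1$ and
\begin{equation}\label{rec}
a_k=-\frac{1}{g_k(x_k)}\sum_{j<k}a_j\,g_k(x_j)\qquad\text{for } k>i.
\end{equation}
If $k>i$ and $|a_j|\leq1$ for all $j<k$, then (\ref{dom}) gives
$|a_k|<2^{-k}$. By induction this bound holds for every $k>i$, so the
series $z_i=\sum_j a_jx_j$ converges in $X$. By the choice of the
coefficients,
\begin{equation}\label{bio}
g_k(z_i)=\sum_{j\leq k}a_j\,g_k(x_j)=
\begin{cases}
0 & \text{if } k\neq i,\\
g_i(x_i)\neq0 & \text{if } k=i.
\end{cases}
\end{equation}
Hence $z_1,z_3,z_5,\dots$ are linearly independent and belong to
$\{g_2,g_4,g_6,\dots\}^\top$. This contradicts the assumption that
$\{f_n\}$ is almost overtotal. \ $\black$

\bigskip

\noindent{\bf Remark.} \ For separable $X$ this is Theorem 2.3 of
\cite{FZ}. The only earlier proof we know is the one given there. It
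renorms a subspace of $X^*$, extracts a $w^*$-basic subsequence from
$\{f_n-f_0\}$ by the Johnson--Rosenthal theorem (\cite{JR}, Theorem
III.1), and then removes $f_0$ by a case analysis. The renorming can
be avoided in that proof, but the Johnson--Rosenthal theorem carries
its main step. Dropping separability is a small matter (Corollary 2.4
of \cite{FZ} is stated without it); here it lets us apply the theorem
on $X^*$ and so obtain Theorem \ref{aoc}.

\medskip

\noindent{\bf Remark.} \ For the coordinate functionals on a subspace
of $l_p$, $1\leq p<\infty$, a condition of the form (\ref{dom}) and
the elimination (\ref{rec}) appear in Lemmas 3.1 and 3.2 of \cite{CS}.
Lemmas 4.5 and 4.6 of that paper treat $l_\infty$, by constructing
vectors whose coordinates tend to zero along nested subsequences; the
kernel of $f_0$ plays that role above. A condition like (\ref{dom})
also occurs in the proof of Theorem 3.3 of \cite{FZ}, as preparation
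for applying the compactness theorem.

\medskip

In case 2), almost overtotality was used only for the final
contradiction. So the same argument gives the following statement.

\begin{corollary}
Let $X$ be a Banach space. If a bounded sequence $\{f_n\}\subset X^*$
is not relatively norm-compact, then there are a subsequence $\{g_k\}$
of $\{f_n\}$ and vectors $w_i\in X$ such that $g_k(w_i)=\delta_{ki}$
for all $k$ and $i$.
\end{corollary}

\noindent{\bf Proof.} Pass to a subsequence that has no
norm-convergent subsequence. Case 1) is then excluded, and by
(\ref{bio}) we may take $w_i=z_i/g_i(x_i)$. \ $\black$

\section{Applications}

The two theorems of this section are Theorems 3.2 and 3.3 of
\cite{FZ}. The injectivity of $T$ and (in the first one) the
separability of $X$, which are assumed there, are not needed. In both
statements $\{e_n\}$ denotes the sequence of coordinate functionals of
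the target space.

\begin{theorem}\label{linfty}
Let $X$ be a Banach space and $T:X\to l_\infty$ a bounded linear
operator that is not compact. Then some subsequence of $\{T^*e_n\}$
vanishes on an infinite-dimensional subspace of $X$.
\end{theorem}

\noindent{\bf Proof.} Otherwise $\{T^*e_n\}$ is almost overtotal,
hence relatively norm-compact by Theorem \ref{aot}. Given
$\varepsilon>0$, there is therefore a sequence $\{h_n\}\subset X^*$
taking finitely many values with $\|T^*e_n-h_n\|\leq\varepsilon$ for
all $n$. The operator $x\mapsto(h_n(x))_n$ has finite rank and lies
within $\varepsilon$ of $T$. So $T$ is compact, a contradiction.
\ $\black$

\bigskip

\noindent{\bf Remark.} \ When $T$ is an inclusion map, we see that
every infinite-dimensional subspace of $l_\infty$ contains a non-zero
vector with infinitely many zero coordinates. This settles a question
of Aron and Gurariy, first answered in \cite{CS}.

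\begin{theorem}\label{unc}
Let $X$ be a Banach space, $Y$ a Banach space with an unconditional
basis $\{u_n\}$, and $T:X\to Y$ a bounded linear operator that is not
compact. Then some subsequence of $\{T^*e_n\}$ vanishes on an
infinite-dimensional subspace of $X$.
\end{theorem}

The block construction of \cite{FZ} can be replaced by the next lemma.

\begin{lemma}\label{finite}
If $\{f_n\}$ is almost overtotal on a Banach space $X$, then there is
a finite set $A\subset X$ such that $\|f_n\|\leq\sum_{v\in A}|f_n(v)|$
for all $n$.
\end{lemma}

\noindent{\bf Proof.} The functionals $f_n/\|f_n\|$ with $f_n\neq0$
form either a finite set or a bounded almost overtotal sequence. By
Theorem \ref{aot} their norm closure is a compact subset of $S_{X^*}$.
The open sets $\{f:|f(v)|>1\}$, $v\in X$, cover it, and a finite
subcover provides $A$. \ $\black$

\bigskip

\noindent{\bf Proof of Theorem \ref{unc}.} Since the basis is
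unconditional, there is a constant $C$ with the following property
(\cite{LT}, section 1.c): if $\sum\beta_nu_n$ converges and
$|\alpha_n|\leq|\beta_n|$ for all $n$, then $\sum\alpha_nu_n$
converges and $\|\sum\alpha_nu_n\|\leq C\|\sum\beta_nu_n\|$.

Suppose that $\{T^*e_n\}$ is almost overtotal. Take $A$ from Lemma
\ref{finite} and put $b_n=\sum_{v\in A}|e_n(Tv)|$. Then $\sum b_nu_n$
converges, and $|e_n(Tx)|\leq b_n$ for all $x\in B_X$ and all $n$.
Therefore
$$\sup_{x\in B_X}\Big\|Tx-\sum_{n\leq N}e_n(Tx)u_n\Big\|
\leq C\Big\|\sum_{n>N}b_nu_n\Big\|\longrightarrow0
\qquad\text{as } N\to\infty.$$
Thus $T$ is a norm limit of finite-rank operators, so it is compact, a
contradiction. \ $\black$

\end{document}
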